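\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}

\title[Reduction to Frobenius base-change]{A short proof of the reduction to Frobenius base-change for locally stable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

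\begin{quote}
\textsc{Abstract:} We give a short, self-contained proof of a theorem of Benozzo and Posva: in characteristic $p>0$, if (strong) local stability of families of pairs over curves survives Frobenius base-changes, then it survives all finite flat base-changes. We deduce it from one inequality between log discrepancies, which compares an arbitrary cover with the Frobenius and is proved by differentiating a single equation. The argument requires no information on the ramification of the cover, and applies to one family at a time.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix an algebraically closed ground field $k$ of characteristic $p>0$. A family of pairs $(X,\Delta)\to C$ over a smooth $k$-curve is \emph{locally stable} when $(X,\Delta+X_c)$ is log canonical for every closed point $c$. This is the condition that the moduli theory of stable pairs imposes on one-parameter families \cite{Kol23}. Since a moduli functor needs pullbacks, one is led to ask:

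\begin{question}
Does a locally stable family $(X,\Delta)\to C$ remain locally stable after base-change along a finite flat morphism of smooth curves $C'\to C$?
\end{question}

For tamely ramified covers the answer is yes, by the Riemann--Hurwitz formula. In general there are non-proper counterexamples, whose geometric generic fiber is not log canonical \cite[\S 3]{HZ26}. They are ruled out by the notion of \emph{strong} local stability (Definition~\ref{def:stability}), and for that notion the question is open as far as we know. The goal of this note is to give a short proof that only the Frobenius morphisms of $C$ matter. We write $(X^{(e)},\Delta^{(e)})\to C^{(e)}$ for the base-change along the $e$-th $k$-linear Frobenius $C^{(e)}\to C$.

\begin{theorem}[\S\ref{section:reduction}]\label{thm:main}
Let $(X,\Delta)\to C$ be a family of pairs such that $(X^{(e)},\Delta^{(e)})\to C^{(e)}$ is (strongly) locally stable for all $e\geq 0$. Then $(X,\Delta)\times_CC'\to C'$ is (strongly) locally stable for every finite flat morphism of smooth curves $C'\to C$.

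In particular, if purely inseparable base-changes preserve (strong) local stability in some relative dimension, then so do all finite flat base-changes.
\end{theorem}

The second assertion is the main theorem of Benozzo and Posva \cite[Theorem 1.0.2, Proposition 7.2.2]{BP26}. The first one is due to Hu and Zong when $\Delta=0$ \cite[Theorem 1.1]{HZ26}.

We obtain both from an inequality that holds for each divisor separately and needs no stability hypothesis. If $E$ is a prime divisor over $X$, call $1+a(E;X,\Delta+X_c)$ its \emph{log discrepancy}. Here $c$ is the image of $E$ in $C$, or any closed point if $E$ dominates $C$.

\begin{theorem}[Corollary~\ref{cor:iteration}]\label{thm:inequality}
Let $(X,\Delta)\to C$ be a family of pairs with $X$ normal, $K_X+\Delta$ $\bQ$-Cartier and geometrically normal generic fiber. Let $E$ be a prime divisor over $X$, with log discrepancy $A$. Let $E'$ and $E^{(e)}$ be prime divisors over $X\times_CC'$ and $X^{(e)}$ that lie above $E$, and let $A'$ and $A^{(e)}$ be their log discrepancies divided by their ramification indices over $E$. Then
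\[
A^{(e)}\ \leq\ \frac{1}{p^e}\cdot A+\Big(1-\frac{1}{p^e}\Big)\cdot A'.
\]
\end{theorem}

So if $A'$ is negative, then $A^{(e)}$ is negative for $e\gg 0$, which gives Theorem~\ref{thm:main}.

The proof goes as follows. Log discrepancies on all base-changes are \emph{weights} of one and the same relative pluricanonical form. We compare this form with a logarithmic form $\theta=\dlog x_1\wedge\dots\wedge\dlog x_n$. Logarithmic forms have at worst simple poles, so $\theta$ has non-negative weight after any base-change. For a good choice of the $x_i$, Frobenius base-change divides the weight of $\theta$ by exactly $p$ (Proposition~\ref{prop:key}). These two facts give the case $e=1$, and the general case follows by iteration.

Let us compare this with the earlier proofs. In \cite{BP26} one passes to a Galois closure and cuts it into tame and Artin--Schreier steps. Going up uses the Artin--Schreier case, treated in \cite{HZ20,Pos26}, and coming back down uses discrepancy formulas for $\mathbb{Z}/p$-quotients. The simplest proof known to us, and the closest to ours, is in the November 2026 revision \cite{HZ26} of \cite{HZ20}, which avoids Galois theory. There the cover is factored into a separable and a purely inseparable part. Discrepancies along the separable part are bounded below in terms of its degree and of different exponents, and discrepancies along Frobenius are bounded above by adjunction for $1$-foliations. The two bounds are then combined by tracking multiplicities and ramification indices in the Frobenius tower.

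We share with \cite{HZ26} the idea of climbing the Frobenius towers of $C$ and $C'$ simultaneously. The simplification is that the separable half of their argument is not needed. A local computation on the Frobenius side already bounds the discrepancies on every cover, separable or not. Thus no factorization, different or foliation enters the proof, ramification indices need no estimate, and horizontal and vertical divisors are treated together. The same computation also yields the formula of \cite[Theorem 1.0.4]{BP26} for discrepancies in terms of wild coefficients (Proposition~\ref{prop:wild}).

The tools themselves are not new. Up to normalization, our weights are those of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{KS06,MN15}. Measuring a form against logarithmic forms is the idea behind Temkin's K\"ahler seminorm \cite{Tem16}, which suggested our approach, although we use no result from these three papers. The coordinates chosen in Proposition~\ref{prop:key} are classical: they underlie the canonical bundle formula for inseparable morphisms of Rudakov and Shafarevich \cite{RS76}.

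\medskip
Section~\ref{section:definitions} fixes the terminology and lists the textbook facts that we use. Section~\ref{section:preliminary} translates log discrepancies into weights. Both theorems are proved in Section~\ref{section:permanence}. Section~\ref{section:wild}, on wild coefficients, is a complement.

\section{Definitions}\label{section:definitions}

\subsection{Notations and conventions}
For pairs and discrepancies our reference is \cite{Kol13}. Schemes are essentially of finite type over $k$, and ``smooth'' is understood in that category. We write $\dlog x=dx/x$.

A \emph{curve} is a smooth connected $k$-curve, or its localization at finitely many closed points. Let $C$ be a curve with function field $F$, and fix an algebraic closure $\overline{F}$. The letters $L,M,N$ denote finite extensions of $F$ inside $\overline{F}$. The curves that are finite and flat over $C$ are the normalizations $C_L$ of $C$ in these fields. As $k$ is perfect, $[L^{1/p}:L]=p$. Hence the finite purely inseparable extensions of $F$ are the fields $F^{1/p^e}$, which correspond to the curves $C^{(e)}$. If $t$ is a uniformizer at a closed point of $C_L$, then $L^{1/p}=L(t^{1/p})$, and $t^{1/p}$ is a uniformizer at the unique point of $C_{L^{1/p}}$ above it.

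\begin{definition}[see {\cite[\S 2.1]{BP26}}]
A \emph{family of pairs} $f\colon (X,\Delta)\to C$ consists of a flat separated morphism $f$ whose fibers are pure-dimensional, geometrically connected and geometrically reduced, and of an effective $\bQ$-divisor $\Delta$ on $X$ whose components dominate $C$ (\footnote{In \cite{BP26} it is also required that $f$ be closed, that $X$ be Gorenstein in codimension one, and that $\Delta$ meet each fiber generically in its smooth locus. We do not need these hypotheses.}). We let $X_L=X\times_CC_L$, and we let $\Delta_L$ be the pullback of $\Delta$ along the finite flat morphism $X_L\to X$.
\end{definition}

\begin{definition}[see {\cite[\S 2.1]{BP26}}]\label{def:stability}
A family of pairs $(X,\Delta)\to C$ is \emph{locally stable} if
\begin{enumerate}
\item $(X,\Delta+X_c)$ is log canonical for all closed points $c\in C$; this includes that $X$ is normal and $K_X+\Delta$ is $\bQ$-Cartier.
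\end{enumerate}
It is \emph{strongly locally stable} if moreover
\begin{enumerate}\setcounter{enumi}{1}
\item its geometric generic fiber is a log canonical pair, and
\item its closed fibers are demi-normal, with only separable nodes if $p=2$.
\end{enumerate}
\end{definition}

Conditions (b) and (c) only involve the geometric fibers, so they pass to every base-change.

\subsection{Divisorial valuations}
We use the following standard facts.
\begin{itemize}
\item[(F1)] If $\kappa$ is a finitely generated field over $k$, then $\dim_\kappa\Omega^1_{\kappa/k}=\operatorname{trdeg}_k\kappa$, and $da=0$ if and only if $a\in\kappa^p$ \cite[\S 26]{Mat89}.

\item[(F2)] Let $Z$ be a normal integral scheme whose function field has transcendence degree $n+1$ over $k$. A discrete valuation of $k(Z)$ with a center on $Z$ is a multiple of $\ord_E$, for a prime divisor $E$ over $Z$, if and only if its residue field has transcendence degree $n$ \cite[Lemma 2.45]{KM98}. Consequently, this class of valuations is stable under restriction and extension along finite surjective morphisms of normal integral schemes.

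\item[(F3)] The valuation ring of $\ord_E$ is excellent, so its normalization in a purely inseparable extension of $k(Z)$ of degree $p$ is a DVR that is finite over it. The ramification index and the residue degree therefore have product $p$ \cite[I, \S 4, Proposition 10]{Ser79}.
\end{itemize}

\begin{definition}
With $Z$ and $E$ as in (F2), let $\cO$ be the valuation ring of $\ord_E$ and $\kappa$ its residue field. \emph{Coordinates} of $\cO$ are elements $y_0,\dots,y_n\in \cO$ such that one of them is a uniformizer, the $n$ others are units, and the differentials of the residues of these units form a basis of $\Omega^1_{\kappa/k}$. They exist by (F1).
\end{definition}

\begin{lemma}\label{lemma:coordinates}
If $y_0,\dots,y_n$ are coordinates of $\cO$, then $dy_0,\dots,dy_n$ is a basis of $\Omega^1_{\cO/k}$. In particular, $\dlog y_0\wedge\dots\wedge\dlog y_n$ has order $-1$ along $E$. Moreover $\dlog x\in\sum_i\cO\cdot\dlog y_i$ for every $x\in k(Z)^\times$.
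\end{lemma}
\begin{proof}
The $dy_i$ generate $\Omega^1_{\cO/k}$, by Nakayama's lemma and the exact sequence $\mathfrak{m}/\mathfrak{m}^2\to\Omega^1_{\cO/k}\otimes\kappa\to\Omega^1_{\kappa/k}\to 0$. They form a basis since this module has rank $n+1$. For the last claim, write $x=uy_j^l$ with $u$ a unit and $y_j$ the uniformizer. Then $\dlog x=u^{-1}du+l\dlog y_j$.
\end{proof}

\section{Preliminary observations}\label{section:preliminary}

\subsection{Normality and $\bQ$-Cartier conditions}
From now on $f\colon (X,\Delta)\to C$ is a family of pairs. We impose the following condition, except in \S\ref{section:reduction} where it is deduced from the hypotheses of Theorem~\ref{thm:main}.

\begin{assumption}\label{assumption}
$X$ is normal, $K_X+\Delta$ is $\bQ$-Cartier, and $f$ has geometrically normal generic fiber.
\end{assumption}

The generic fiber is also geometrically connected, so it is geometrically integral. By flatness every $X_L$ is integral, with function field $K_L=K\otimes_FL$ where $K=k(X)$. Let $n=\operatorname{trdeg}_FK$. The $K_L$-vector space $\Omega^n_{K_L/L}$ has dimension one, and $\Omega^n_{K_M/M}=\Omega^n_{K_L/L}\otimes_LM$ for $L\subseteq M$. We use the same letter for a form and for its pullbacks.

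Fix $m\geq 1$ such that $m\Delta$ is integral and $m(K_X+\Delta)$ is Cartier.

\begin{lemma}\label{lemma:base_change}
Let $g\colon X_L\to X$ be the projection. Then $X_L$ is normal, $X_L\to C_L$ is smooth in codimension one, and
\[
g^*\cO_X\big(m(K_{X/C}+\Delta)\big)=\cO_{X_L}\big(m(K_{X_L/C_L}+\Delta_L)\big)
\]
as subsheaves of the constant sheaf $(\Omega^n_{K_L/L})^{\otimes m}$. In particular $K_{X_L}+\Delta_L$ is $\bQ$-Cartier.
\end{lemma}
\begin{proof}
The generic fiber of $X_L\to C_L$ is normal and the closed fibers are reduced Cartier divisors, so $X_L$ is $S_2$. A codimension one point of $X_L$ is either a generic point of a closed fiber or a codimension one point of the generic fiber. In both cases the fiber is geometrically regular there, so $X_L\to C_L$ is smooth there. By Serre's criterion $X_L$ is normal.

On the smooth locus $U$ of $f$, the sheaf $\cO_X(m(K_{X/C}+\Delta))$ equals $(\Omega^n_{U/C})^{\otimes m}(m\Delta)$, which commutes with base-change. So the two reflexive sheaves in the statement agree on $g^{-1}(U)$. As $g$ is finite and flat, the complement of $g^{-1}(U)$ has codimension at least two, and they agree everywhere.
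\end{proof}

\subsection{Log discrepancies as weights}
Let $E$ be a prime divisor over $X$, and choose an extension $v$ of $\ord_E$ to a $\bQ$-valued valuation of the field $K\otimes_F\overline{F}=\bigcup_LK_L$. By (F2) we have
\[
v|_{K_L}=\frac{1}{r_L}\ord_{E_L},
\]
where $E_L$ is a prime divisor over $X_L$ and $r_L$ is its ramification index over $E$. Again by (F2), every prime divisor over $X_L$ arises in this way from some $E$ and $v$. Let $\cO_L\subset K_L$ be the valuation ring. Let $c\in C_L$ be the image of $E_L$ if this is a closed point, and an arbitrary closed point otherwise. We set
\[
A(L)=\frac{1}{r_L}\Big(1+a\big(E_L;X_L,\Delta_L+(X_L)_c\big)\Big).
\]
A fiber that does not contain the center of $E_L$ has no effect on its discrepancy. Therefore:
\begin{equation}\label{eqn:criterion}
(X_L,\Delta_L)\to C_L\text{ is locally stable}\iff A(L)\geq 0\text{ for all }E\text{ and }v.
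\end{equation}

We now keep $E$ and $v$ fixed. Let $t$ be a uniformizer of $C_L$ at $c$. It is not a $p$-th power in $K_L$, because $K_L\otimes_LL^{1/p}$ is a field. So $dt$ is non-zero in $\Omega^1_{K_L/k}$, and it spans the kernel of $\Omega^1_{K_L/k}\to\Omega^1_{K_L/L}$. Hence we have an isomorphism
\[
\iota\colon\Omega^n_{K_L/L}\longrightarrow\Omega^{n+1}_{K_L/k},\qquad \theta\mapsto\dlog t\wedge\theta.
\]

\begin{definition}\label{def:weight}
Let $\sigma\in(\Omega^n_{K_L/L})^{\otimes l}$ be non-zero, where $l\geq 1$. Choose coordinates $y_0,\dots,y_n$ of $\cO_L$ and write
\[
\iota^{\otimes l}(\sigma)=\varphi\cdot(\dlog y_0\wedge\dots\wedge\dlog y_n)^{\otimes l},\qquad \varphi\in K_L^\times.
\]
The \emph{weight} of $\sigma$ over $L$ is $\wt_L(\sigma)=v(\varphi)$.
\end{definition}

By Lemma~\ref{lemma:coordinates} the weight does not depend on the coordinates. It does not depend on $c$ and $t$ either, since another choice multiplies $\dlog t$ by an element of $L$ of value zero (if $E_L$ dominates $C_L$, then $v$ is trivial on $L$).

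We call \emph{logarithmic form over $L$} a non-zero element of $\Omega^n_{K_L/L}$ of the shape $\dlog x_1\wedge\dots\wedge\dlog x_n$ with $x_i\in K_L^\times$. Note that it is then a logarithmic form over every $M\supseteq L$.

\begin{lemma}\label{lemma:weights}
The following hold for every $L$.
\begin{enumerate}
\item If $\theta$ is a logarithmic form over $L$, then $\wt_L(\theta)\geq 0$.
\item If $\sigma$ generates $\cO_X(m(K_{X/C}+\Delta))$ at the generic point of the center of $E$, then $\wt_L(\sigma)=m\cdot A(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply the last claim of Lemma~\ref{lemma:coordinates} to each factor of $\iota(\theta)=\dlog t\wedge\dlog x_1\wedge\dots\wedge\dlog x_n$.

For (b), let $\xi\in X_L$ be the generic point of the center of $E_L$. By Lemma~\ref{lemma:base_change}, $\sigma$ generates $\cO_{X_L}(m(K_{X_L/C_L}+\Delta_L))$ at $\xi$. Also $\dlog t$ generates $\omega_{C_L}(c)$ at the image of $\xi$. So $\iota^{\otimes m}(\sigma)$ generates $\cO_{X_L}(m(K_{X_L}+\Delta_L+(X_L)_c))$ at $\xi$. By the definition of discrepancies, this pluricanonical form has order $m\cdot a$ along $E_L$, where $a=a(E_L;X_L,\Delta_L+(X_L)_c)$. By Lemma~\ref{lemma:coordinates} its order is also $\ord_{E_L}(\varphi)-m$, with $\varphi$ as in Definition~\ref{def:weight}. Thus $v(\varphi)=m(a+1)/r_L$.
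\end{proof}

\section{Permanence under base-change}\label{section:permanence}

\subsection{Base-change by Frobenius}
We keep the notation of the previous section. The next proposition is the only computation in the proof.

\begin{proposition}\label{prop:key}
For every $L$ there is a logarithmic form $\theta$ over $L$ such that
\[
\wt_L(\theta)=p\cdot\wt_{L^{1/p}}(\theta).
\]
\end{proposition}
\begin{proof}
Let $t$ be the uniformizer used to define $\wt_L$. We may use $s=t^{1/p}$ to define $\wt_{L^{1/p}}$. The extension $K_L\subset K_{L^{1/p}}=K_L(s)$ is purely inseparable of degree $p$. Write $\cO\subset\cO'$ for the two valuation rings and $\kappa\subseteq\kappa'$ for their residue fields.

\medskip
\textsc{Step 1: choice of coordinates.} We claim that there are $z\in\cO'\setminus\cO$ and $x_1,\dots,x_n\in\cO$ such that, with $y=z^p$,
\[
(y,x_1,\dots,x_n)\text{ are coordinates of }\cO,\qquad (z,x_1,\dots,x_n)\text{ are coordinates of }\cO'.
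\]
By (F3) there are two cases.
\begin{itemize}
\item \emph{Case 1: the ramification index is $p$ and $\kappa'=\kappa$.} Let $z$ be a uniformizer of $\cO'$, so that $y$ is a uniformizer of $\cO$. Take units $x_i\in\cO$ such that $d\bar{x}_1,\dots,d\bar{x}_n$ is a basis of $\Omega^1_{\kappa/k}$.

\item \emph{Case 2: the ramification index is $1$ and $[\kappa':\kappa]=p$.} Let $x_1$ be a uniformizer of $\cO$, hence of $\cO'$. Let $z\in \cO'$ be a unit with $\bar{z}\notin\kappa$. Then $\bar{y}\in\kappa\setminus\kappa^p$, so by (F1) we can find units $x_2,\dots,x_n\in\cO$ such that $d\bar{y},d\bar{x}_2,\dots,d\bar{x}_n$ is a basis of $\Omega^1_{\kappa/k}$. Since $\kappa'=\kappa(\bar{z})$ and $d\bar{y}$ vanishes in $\Omega^1_{\kappa'/k}$, the forms $d\bar{z},d\bar{x}_2,\dots,d\bar{x}_n$ span the $n$-dimensional space $\Omega^1_{\kappa'/k}$. So they are a basis of it.
\end{itemize}
We take $\theta=\dlog x_1\wedge\dots\wedge\dlog x_n$.

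\medskip
\textsc{Step 2: differentiation.} As $K_L(s)=K_L(z)$, there are $b_i\in K_L$ with
\[
s=\sum_{i=0}^{p-1}b_iz^i,\qquad\text{and so}\qquad t=\sum_{i=0}^{p-1}b_i^py^i.
\]
Put $\lambda=s^{-1}\sum_i ib_iz^i$, so that $\lambda^p=t^{-1}\sum_i ib_i^py^i$. Differentiating the expression of $t$ in $\Omega^1_{K_L/k}$ gives
\begin{equation}\label{eqn:dlog_t}
\dlog t=\lambda^p\dlog y.
\end{equation}
In particular $\lambda\neq 0$. Next we differentiate the expression of $s$ in $\Omega^1_{K_L(s)/k}$. Each $db_i$ is a linear combination of $dy,dx_1,\dots,dx_n$, and now $dy=d(z^p)=0$. Hence
\[
\dlog s\equiv\lambda\dlog z\pmod{dx_1,\dots,dx_n}.
\]
Wedging both relations with $\theta$, we get
\begin{align*}
\dlog t\wedge\theta&=\lambda^p\cdot\dlog y\wedge\dlog x_1\wedge\dots\wedge\dlog x_n &&\text{in }\Omega^{n+1}_{K_L/k},\\
\dlog s\wedge\theta&=\lambda\cdot\dlog z\wedge\dlog x_1\wedge\dots\wedge\dlog x_n &&\text{in }\Omega^{n+1}_{K_L(s)/k}.
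\end{align*}
By Step 1 this shows that $\theta$ is non-zero in $\Omega^n_{K_L/L}$, that $\wt_L(\theta)=p\cdot v(\lambda)$, and that $\wt_{L^{1/p}}(\theta)=v(\lambda)$.
\end{proof}

\subsection{Comparison with an arbitrary cover}

\begin{proposition}\label{prop:comparison}
For all $L\subseteq M$ we have
\[
p\cdot A(L^{1/p})\leq A(L)+(p-1)\cdot A(M).
\]
\end{proposition}
\begin{proof}
Take $\sigma$ as in Lemma~\ref{lemma:weights}(b) and $\theta$ as in Proposition~\ref{prop:key}, and write $\sigma=h\cdot\theta^{\otimes m}$ with $h\in K_L^\times$. Taking weights over any $N\supseteq L$ gives
\begin{equation}\label{eqn:split}
A(N)=\frac{v(h)}{m}+\wt_N(\theta).
\end{equation}
With $N=L$ and $N=L^{1/p}$ we find $p\cdot A(L^{1/p})-A(L)=(p-1)\cdot v(h)/m$. With $N=M$ we find $v(h)/m\leq A(M)$, by Lemma~\ref{lemma:weights}(a).
\end{proof}

\begin{corollary}\label{cor:iteration}
For every $L$ and $e\geq 0$ we have
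\[
A(F^{1/p^e})\leq p^{-e}\cdot A(F)+(1-p^{-e})\cdot A(L).
\]
\end{corollary}
\begin{proof}
Proposition~\ref{prop:comparison} for a trivial extension $N\subseteq N$ says that $A(N^{1/p})\leq A(N)$. Hence $A(L^{1/p^e})\leq A(L)$ for all $e$. Applying the proposition to $F^{1/p^e}\subseteq L^{1/p^e}$, we obtain
\[
p\cdot A(F^{1/p^{e+1}})\leq A(F^{1/p^e})+(p-1)\cdot A(L).
\]
Thus the numbers $\delta_e=A(F^{1/p^e})-A(L)$ satisfy $\delta_{e+1}\leq\delta_e/p$. So $\delta_e\leq p^{-e}\delta_0$, which is the statement.
\end{proof}

To get Theorem~\ref{thm:inequality}, take $L=k(C')$ and choose $v$ such that $E_L=E'$. Then $E_{F^{1/p^e}}=E^{(e)}$, because valuations extend uniquely along purely inseparable extensions.

\begin{remark}
The special case $A(N^{1/p})\leq A(N)$ is already known. It is the inequality behind Frobenius descent of local stability, which is obtained through $1$-foliations in \cite[\S 6.1]{BP26} and in \cite{HZ26}. Together with Corollary~\ref{cor:iteration}, it shows that $A(F^{1/p^e})$ is non-increasing in $e$ and converges to $\inf_LA(L)$.
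\end{remark}

\subsection{Reduction to purely inseparable base-changes}\label{section:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that all the families $(X^{(e)},\Delta^{(e)})\to C^{(e)}$ are locally stable. Every $X^{(e)}$ is normal, so the generic fiber of $f$ remains normal after every finite purely inseparable extension of $F$. This is equivalent to geometric normality \cite[037Z]{Stacks}. Together with the case $e=0$ of the hypothesis, it gives Assumption~\ref{assumption}.

Write $C'=C_L$. By Lemma~\ref{lemma:base_change}, $X_L$ is normal and $K_{X_L}+\Delta_L$ is $\bQ$-Cartier. For any $E$ and $v$, criterion \eqref{eqn:criterion} and Corollary~\ref{cor:iteration} give
\[
0\leq A(F^{1/p^e})\leq p^{-e}\cdot A(F)+(1-p^{-e})\cdot A(L)\qquad\text{for all }e\geq 0.
\]
Letting $e\to\infty$ we get $A(L)\geq 0$. By \eqref{eqn:criterion} again, $(X_L,\Delta_L)\to C_L$ is locally stable. If $(X,\Delta)\to C$ satisfies conditions (b) and (c) of Definition~\ref{def:stability}, then so does $(X_L,\Delta_L)\to C_L$, which settles the strong version.

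Under the hypothesis of the second assertion, all Frobenius base-changes of a (strongly) locally stable family of the given relative dimension are (strongly) locally stable. So the first assertion applies to that family.
\end{proof}

\section{Wild coefficients}\label{section:wild}

\subsection{The discrepancy formula}
We close by reading the formula of \cite[Theorem 1.0.4]{BP26} off equation \eqref{eqn:dlog_t}. We keep Assumption~\ref{assumption}, and suppose that $E$ maps to a closed point $c\in C$ with uniformizer $t$. Let $\cO$ be the valuation ring of $\ord_E$, with uniformizer $\pi$, and write $t=u\pi^l$ with $u\in\cO^\times$.

In the terminology of \cite[\S 4]{BP26}, $E$ is \emph{wild} if $p$ divides $l$, and \emph{tame} otherwise. Its \emph{wild coefficient} $\gamma_w(E)$ is the order of vanishing of $du\in\Omega^1_{\cO/k}$ in the wild case, and $-1$ in the tame case. As $\dlog t=u^{-1}du+l\dlog\pi$, in both cases $\gamma_w(E)$ is the order of the $1$-form $\dlog t$ along $E$. One says that $E$ is \emph{$T_{X/C}$-invariant} if every $k$-derivation of $\cO$ that kills $t$ preserves the ideal $(\pi)$.

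\begin{proposition}[Benozzo--Posva]\label{prop:wild}
Let $a=a(E;X,\Delta+X_c)$ and $a^{(1)}=a(E^{(1)};X^{(1)},\Delta^{(1)}+X^{(1)}_c)$, where $c$ also denotes the point of $C^{(1)}$ above $c$. Then
\[
a^{(1)}=\begin{cases}
p\cdot a-(p-1)\cdot\gamma_w(E)&\text{if }E\text{ is }T_{X/C}\text{-invariant},\\
a-\frac{p-1}{p}\cdot\gamma_w(E)&\text{if it is not}.
\end{cases}
\]
A tame divisor is invariant, so that it satisfies $a^{(1)}+1=p\cdot(a+1)$.
\end{proposition}
\begin{proof}
We use the proof of Proposition~\ref{prop:key} with $L=F$, and write $r=r_{F^{1/p}}$. Equations \eqref{eqn:split} and \eqref{eqn:dlog_t} give respectively
\[
\frac{a^{(1)}+1}{r}=a+1-(p-1)\cdot v(\lambda)\qquad\text{and}\qquad\gamma_w(E)=p\cdot v(\lambda)-v(y).
\]
By \eqref{eqn:dlog_t}, a derivation of $\cO$ kills $t$ if and only if it kills $y$. In Case 1 we have $r=p$ and $v(y)=1$, and $E$ is invariant because $y$ is a uniformizer. In Case 2 we have $r=1$ and $v(y)=0$, and $E$ is not invariant because $\partial/\partial x_1$ kills $y$ and sends the uniformizer $x_1$ to $1$. Eliminating $v(\lambda)$ yields the two formulas. Finally $v(\lambda)=\wt_{F^{1/p}}(\theta)\geq 0$, so $\gamma_w(E)=-1$ can only occur in Case 1.
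\end{proof}

\end{document}
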